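\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
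\newcommand{\hol}{\operatorname{hol}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vir}{\mathrm{vir}}

\title{Morita invariance of Gromov--Witten theory for finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a connected reductive group with simply connected derived group, acting on a smooth projective variety $X$. Let $G$ be a finite group mapping to $K$, and let $c$ be a $U(1)$-valued $2$-cocycle on $G$. We prove that the $c$-twisted Gromov--Witten theory of $[X/G]$, in all genera and with descendants, depends on $(G,c)$ only through the center of the twisted group algebra, its trace, and its decomposition by conjugacy classes of $K$. This extends the duality between \'etale gerbes and twisted orbifolds to groups that act nontrivially. In particular, when the twisted group algebra is a matrix algebra, the twisted theory of $[X/G]$ is the ordinary theory of $X$, with the genus parameter rescaled. As an application we compute the degree zero invariants of two Calabi--Yau orbifolds of Vafa and Witten and find in them the predicted nodes. The proof uses the action of the Frobenius endomorphism of $K$ on moduli of $K$-bundles.
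\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Suppose that a finite group $H$ acts on a manifold $X$ and that a normal subgroup acts trivially, with quotient $Q$. Then $\cY=[X/H]$ is a gerbe over $[X/Q]$. Hellerman, Henriques, Pantev, Sharpe and Ando \cite{HHPSA} proposed that string theory on a gerbe $\cY$ is string theory on a disconnected orbifold $\widehat{\cY}$ twisted by a flat $U(1)$-gerbe $c$. Tang and Tseng \cite{TT1} explained this proposal by a Morita equivalence between the group algebra of $H$ and a sum of twisted group algebras of subgroups of $Q$. They conjectured that the Gromov--Witten theories of $\cY$ and $(\widehat{\cY},c)$ agree \cite[Conjecture 1.8]{TT1}, and proved this when $X$ is a point. Trivial gerbes are treated in \cite{AJT}, and gerbes with trivial band in \cite{TT2}.

This picture raises two questions. First, Morita equivalence is a relation between algebras and makes no reference to a subgroup acting trivially. Does it still govern Gromov--Witten theory when the whole group acts effectively? Second, the duality produces the twisted theory of Ruan \cite{Ru} and Pan--Ruan--Yin \cite{PRY}, to which results on ordinary invariants do not directly apply; see for instance the discussion of gerbes in \cite{HJKLTW}. What does the twisted theory count?

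In this paper we answer the first question for finite groups which act through a connected group, and we use the answer to attack the second. Our guiding principle is the following.

\medskip
{\bf ($\star$)} \emph{If a finite group acts through a connected group, then the Gromov--Witten theory of the quotient sees only the center of its twisted group algebra.}
\medskip

\subsection{The graded center}
Throughout, $K$ is a connected complex reductive group whose derived group is simply connected. Examples are tori, general linear groups, and simply connected semisimple groups.

\begin{definition}
A \emph{twisted group over $K$} is a quadruple $(G,c,\varphi,\lambda)$. Here $G$ is a finite group, $c$ is a normalized $U(1)$-valued $2$-cocycle on $G$, $\varphi:G\to K$ is a homomorphism, and $\lambda\in\CC^*$. A \emph{twisted groupoid} $\fG$ over $K$ is a finite list of twisted groups over $K$.
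\end{definition}

Let $\CC^cG$ be the algebra with basis $\{e_h\}_{h\in G}$ and product $e_he_{h'}=c(h,h')e_{hh'}$. Its center is a Frobenius algebra with trace
\[
\tr\Big(\sum_h a_he_h\Big)=\frac{\lambda}{|G|}\,a_1 .
\]
Let $Z(\fG)$ be the direct sum of these centers over the members of $\fG$. For a conjugacy class $\kappa$ of $K$, let $Z(\fG)_\kappa$ be the subspace of elements supported on the sets $\varphi^{-1}(\kappa)$. Then $Z(\fG)=\bigoplus_\kappa Z(\fG)_\kappa$ as a vector space.

\begin{definition}
An \emph{equivalence} between twisted groupoids $\fG$ and $\fG'$ over $K$ is an algebra isomorphism $\Phi:Z(\fG)\to Z(\fG')$ which preserves the traces and maps each $Z(\fG)_\kappa$ to $Z(\fG')_\kappa$.
\end{definition}

Twisted group algebras are semisimple, so isomorphisms between their centers are the same as Morita equivalences up to isomorphism. An equivalence is thus a Morita equivalence which respects the trace and the conjugacy classes of $K$. It need not come from any map between the groups.

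\subsection{Gromov--Witten theory}
Let $K$ act on a smooth complex projective variety $X$. Write $[X/\fG]$ for the disjoint union of the orbifolds $[X/G]$, each twisted by its cocycle and with its genus $g$ invariants multiplied by $\lambda^{1-g}$. The twisted orbifold cohomology of $[X/\fG]$ is
\begin{equation}\label{eq:states}
\bigoplus_\kappa H_\kappa\otimes Z(\fG)_\kappa ,
\end{equation}
where $H_\kappa$ is the cohomology of the fixed locus of any element of $\kappa$. Our main result is the following form of ($\star$).

\begin{theorem}[=Theorem \ref{thm:main}]\label{intro:main}
Let $\Phi$ be an equivalence between twisted groupoids $\fG$ and $\fG'$ over $K$. For every smooth projective $K$-variety $X$, the map $\mathrm{id}\otimes\Phi$ identifies the descendant Gromov--Witten classes of $[X/\fG]$ with those of $[X/\fG']$, in every genus and every degree.
\end{theorem}

This is an equality of classes on $\Mbar_{g,n}$. It involves no analytic continuation or symplectic transformation, and it assumes nothing about the quantum cohomology of $X$.

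The isomorphism of centers constructed in \cite[Sec.\ 3.3]{TT1} respects the conjugacy classes of $Q$, and it respects traces for suitable weights $\lambda$. So for $K=1$ and $X$ a point, Theorem \ref{intro:main} is the duality proved in \cite[Sec.\ 6]{TT1}. In gerbe duality the two sides have equivalent categories of sheaves. In Theorem \ref{intro:main} they may be effective orbifolds with different coarse spaces. For example, we obtain in Corollary \ref{cor:brauer} projective orbifolds with non-isomorphic fundamental groups and the same Gromov--Witten theory.

\subsection{Discrete torsion and non-commutative geometry}
The cocycle $c$ is called \emph{nondegenerate} if $\CC^cG$ is a matrix algebra. Theorem \ref{intro:main} turns many twisted theories into ordinary ones.

\begin{theorem}[see Theorem \ref{thm:untwist}]\label{intro:untwist}
Let $G\to K$ be a homomorphism from a finite group and let $X$ be a smooth projective $K$-variety.
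\begin{enumerate}
\item If $c$ is nondegenerate, the genus $g$ $c$-twisted Gromov--Witten classes of $[X/G]$ are $|G|^{g-1}$ times those of the manifold $X$.
\item If $G$ is abelian, $c$ is arbitrary, and $G_0$ is the radical of the pairing $c(h,h')/c(h',h)$, then they are $[G:G_0]^{g-1}$ times the untwisted classes of $[X/G_0]$.
\end{enumerate}
\end{theorem}

In case (1) the twisted orbifold is a model for the non-commutative space obtained from $X$ by the Drinfeld twist attached to $(G,c)$ \cite{Mo}. When $K$ is a torus this is a $\theta$-deformation in the sense of Connes and Landi \cite{CL}, with rational $\theta$. The link between such deformations and discrete torsion is familiar in physics \cite{BJL}. Theorem \ref{intro:untwist} can therefore be read as saying that these non-commutative deformations do not change Gromov--Witten theory.

\subsection{The orbifolds of Vafa and Witten}
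Let $m=2$ or $3$, and let $E$ be an elliptic curve on which $\mu_m$ acts faithfully, fixing the origin. Let $G_m\subset\mu_m^3$ be the subgroup of triples with product $1$, and let $c$ be a nondegenerate cocycle on $G_m$. Vafa and Witten \cite{VW} argued that the twisted Calabi--Yau orbifold $([E^3/G_m],c)$ deforms to a singular threefold, with $m-1$ nodes for each fixed point of $G_m$. According to \cite{Sc,KKSS}, such a node should contribute to the degree zero invariants as a rigid rational curve whose Novikov variable is a root of unity. For $g\ge2$ put
\[
A_g=(-1)^g\int_{\Mbar_g}\lambda_{g-1}^3,\qquad
N_g(x)=\frac{|B_{2g}|}{2g\,(2g-2)!}\operatorname{Li}_{3-2g}(x).
\]
A Calabi--Yau threefold with Euler number $\chi$ has degree zero invariant $\chi A_g/2$, and the rational function $N_g$ is the contribution of a rigid rational curve \cite{FP}.

\begin{theorem}[=Theorem \ref{thm:vw}]
For $g\geq2$, the $c$-twisted genus $g$, degree zero invariant of $[E^3/G_m]$ is
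\[
\frac{\chi}{2}A_g+\nu\sum_{k=1}^{m-1}N_g(e^{2\pi ik/m}),
\]
where $(\chi,\nu)=(-96,64)$ for $m=2$ and $(\chi,\nu)=(-48,27)$ for $m=3$.
\end{theorem}

Here $\chi$ is the twisted orbifold Euler number and $\nu$ is the number of fixed points, so the formula is the predicted one.

\subsection{The method}
A map to $[X/G]$ is a $G$-cover together with a section of the associated $X$-bundle. Counting sections makes sense for any $K$-bundle, and gives a cohomology class on a stack $\fB$ of $K$-bundles on twisted curves. The moduli space of $G$-covers, weighted by the holonomy of $c$, is a compact cycle in $\fB$. We show that equivalent twisted groupoids give homologous cycles.

To do so we reduce modulo a prime. There the Frobenius endomorphism of $K$ acts on $\fB$ and fixes these cycles. We prove that an invariant homology class of the relevant degree is determined by its local degrees over $\Mbar_{g,n}$, and these can be read off from the graded center.

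Several ingredients are borrowed. The use of Frobenius as an Adams operation goes back to Quillen \cite{Qu}, and the eigenvalue argument is modeled on the one for abelian schemes \cite{DM}. Bundles on twisted curves are used to degenerate moduli of bundles in \cite{So}. The description of the theory of $[X/G]$ through $G$-covers is developed in \cite{JK,JKK}. The closest earlier tool for statements like Theorem \ref{intro:main} is the orbifold quantum Riemann--Roch theorem \cite{Ts}. It applies directly to linear quotients, and can be combined with localization when $K$ is a torus.

\subsection{Outlook}
Our results leave three things open. We do not treat finite groups whose action does not extend to a connected group, and in particular we do not prove \cite[Conjecture 1.8]{TT1} for arbitrary gerbes. We verify the prediction of Vafa and Witten only in degree zero. Finally, the proof is algebraic, so it does not cover Hamiltonian actions on general symplectic manifolds.

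\subsection{Structure of the paper}
Sec.\ \ref{sec:prelim} recalls twisted Gromov--Witten classes and carries out the reduction to positive characteristic. In Sec.\ \ref{sec:frob} we study the action of Frobenius on the homology of stacks of bundles. Theorem \ref{intro:main} is proved in Sec.\ \ref{sec:gw}, and its consequences are derived in Sec.\ \ref{sec:untwist}. Sec.\ \ref{sec:vw} treats the orbifolds of Vafa and Witten.

\section{Preliminary material}\label{sec:prelim}

\subsection{Reductive groups}
Fix a maximal torus $T\subset K$. We use the hypothesis on the derived group in two ways. First, the centralizer $K_t$ of a semisimple element $t$ is connected \cite[Theorem 8.1]{St}. Second, $\pi_1(K)$ is the dual of the character group of $K$. Both facts hold for the corresponding split group over any algebraically closed field.

Let $t\in K$ have finite order and conjugacy class $\kappa$. Since $K_t$ is connected, it acts trivially on $H^\bullet(X^t)$. Hence $H_\kappa:=H^\bullet(X^t)$ is independent of $t\in\kappa$, up to a canonical isomorphism.

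For a twisted group $(G,c,\varphi,\lambda)$ and $h\in G$, the centralizer of $h$ maps to $K_{\varphi(h)}$, so it too acts trivially on $H^\bullet(X^h)$. The twisted orbifold cohomology $(\bigoplus_h H^\bullet(X^h)\otimes\CC e_h)^G$ of \cite{Ru} therefore has the form (\ref{eq:states}).

\subsection{Twisted curves and covers}\label{subsec:covers}
Fix $g$ and $n$ with $2g-2+n>0$. Put $\Mbar=\Mbar_{g,n}$ and $d=3g-3+n$. All twisted curves are balanced, of genus $g$, with $n$ markings. Let $\fM^{tw}$ be the smooth stack of such curves \cite{Ol}.

For a finite group $G$, let $\fM(BG)$ be the stack of representable maps from twisted curves to $BG$. Let $\cK(BG)\subset\fM(BG)$ be the open substack on which the coarse curve is stable. We use the following facts from \cite{AV,ACV}. They hold over $\ZZ[1/|G|]$.
\begin{enumerate}
\item The stack $\fM(BG)$ is \'etale over $\fM^{tw}$. The stack $\cK(BG)$ is smooth and proper, and it is flat and quasi-finite over $\Mbar$.
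\item A representable map $\cC'\to BG$ factors uniquely as $\cC'\to\cC\to BG$, where $\cC\to BG$ belongs to $\cK(BG)$, and $\cC'\to\cC$ is representable and induces the stabilization of the coarse pointed curve. The factorization is obtained by stabilizing the associated $G$-cover.
\item A surjection $G\to\overline G$ induces a proper, quasi-finite and flat morphism $\fM(BG)\to\fM(B\overline G)$.
\end{enumerate}
For (3), properness and quasi-finiteness follow from (1) after adding untwisted markings locally on the base. Flatness holds because both stacks are smooth of the same dimension.

\subsection{Twisted Gromov--Witten classes}
Let $u=(u_1,\dots,u_n)$ be central elements of $\CC^cG$. They are flat sections of the inner local system of $c$ on the inertia stack of $BG$. The holonomy of $c$ contracts them to a locally constant function $\hol(u)$ on $\fM(BG)$; see \cite{PRY} and \cite[Sec.\ 6.2]{TT1}. This function vanishes unless the monodromy at the $i$-th marking lies in the support of $u_i$, for every $i$.

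Let $\cK([X/G],\beta)$ be the stack of twisted stable maps of degree $\beta\in H_2([X/G],\QQ)=H_2(X,\QQ)$, with its virtual class \cite{AGV}. Let $\st$ be its morphism to $\Mbar$, and let $\psi_i$ be the cotangent classes of the coarse curve. For $\alpha_i\in H_{\kappa_i}$, $u_i\in Z(\fG)_{\kappa_i}$ and integers $a_i\ge0$, the Gromov--Witten class of $[X/\fG]$ is
\begin{equation}\label{eq:omega}
\Omega^{\fG}_{g,n,\beta}(a,\alpha,u)=\sum_{(G,c,\varphi,\lambda)\in\fG}\lambda^{1-g}\,
\st_*\Big(\hol(u)\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\alpha_i\cap[\cK([X/G],\beta)]^{\vir}\Big).
\end{equation}
In each summand $\hol(u)$ is formed from the corresponding components of the $u_i$. When $X$ is a point and all $a_i=0$, these classes are scalars $\omega_{g,n}(u)$. They form the topological field theory of the Frobenius algebra $Z(\fG)$; see \cite{FQ,JK} and \cite[Sec.\ 6.2]{TT1}.

We need a refinement of the last statement. A \emph{labeling} $\gamma$ of a stable curve $C$ assigns a conjugacy class of $K$ to each branch of each node, so that the two branches of a node receive inverse classes. Define
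\begin{equation}\label{eq:localdeg}
\deg_{C,\gamma}(\fG,u)=\sum_{(G,c,\varphi,\lambda)\in\fG}\lambda^{1-g}\sum_y\hol(u)(y)\,\deg_y .
\end{equation}
Here $y$ runs over the points of $\cK(BG)$ above $C$ whose monodromy at each branch is mapped by $\varphi$ into the prescribed class. The number $\deg_y$ is the contribution of $y$ to the degree of $\cK(BG)\to\Mbar$.

\begin{lemma}\label{lem:degrees}
If $\Phi$ is an equivalence from $\fG$ to $\fG'$, then $\deg_{C,\gamma}(\fG,u)=\deg_{C,\gamma}(\fG',\Phi u)$.
\end{lemma}

\begin{proof}
Deform $C$ to a nearby smooth curve. The map $\cK(BG)\to\Mbar$ is flat and $\hol(u)$ is locally constant. So (\ref{eq:localdeg}) is the weighted number of covers of the smooth curve whose monodromies around the vanishing cycles satisfy the conditions given by $\gamma$.

Cut the surface along these cycles and apply the gluing law \cite{FQ}, one monodromy class at a time. A class which supports no central element contributes zero: changing the gluing by an element of the centralizer multiplies the holonomy by a nontrivial character. The other classes contribute the corresponding terms of the inverse of the trace pairing.

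Thus (\ref{eq:localdeg}) is a contraction along the dual graph of $C$. The vertices carry the tensors $\omega_{g_v,n_v}$ and the legs carry the $u_i$. An edge labeled by $\kappa$ carries the component of the inverse pairing in $Z(\fG)_\kappa\otimes Z(\fG)_{\kappa^{-1}}$. All of these tensors are preserved by $\Phi$.
\end{proof}

\subsection{Reduction to positive characteristic}\label{subsec:reduction}
Fix $\fG$, $\fG'$ and $X$, and let $N$ be the product of the orders of all the finite groups involved. Some power of any line bundle on $X$ admits a $K$-linearization. We may therefore choose $K$-linearized ample line bundles $L_1,\dots,L_s$ whose degrees determine the rational homology class of a curve.

All these data are defined over a finitely generated subring $R\subset\CC$. We may assume that $R$ is smooth over $\ZZ[1/N]$ and contains the $N$-th roots of unity, that $K$ is split over $R$, and that $X$ is smooth and projective over $R$. Replace $R$ by its strict henselization at a closed point, embedded in $\CC$. The residue field is $\FF=\overline{\FF}_p$ with $p\nmid N$. Fix a prime $\ell\ne p$ and an isomorphism $\Lambda:=\overline{\QQ}_\ell\simeq\CC$. We omit Tate twists.

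Each $\varphi(h)$ is conjugate in $K(R)$ to an element of $T[N]$. Over both $\CC$ and $\FF$, the conjugacy classes of elements of order dividing $N$ are the Weyl group orbits in $T[N]$. The stacks $\Mbar$ and $\cK(BG)$ and the schemes $X^t$, $t\in T[N]$, are smooth and proper over $R$. Specialization therefore identifies their cohomology groups and their connected components, so $\hol(u)$ is also defined over $\FF$.

The stacks of twisted stable maps are proper over $R$, and their virtual classes commute with specialization \cite[Proposition 7.2]{BF}. Hence the classes (\ref{eq:omega}) can be computed over $\FF$, with $\beta$ recording the degrees of the $L_j$. Lemma \ref{lem:degrees} also holds over $\FF$, by flatness, since a stable curve lifts to $R$ with the same dual graph.

\emph{In Secs.\ \ref{sec:frob} and \ref{sec:gw} we work over $\FF$, with coefficients in $\Lambda$.} Choose a power $q$ of $p$ such that $q\equiv1\pmod N$ and all the groups $\varphi(G)$ lie in $K(\FF_q)$. Let $F:K\to K$ be the Frobenius endomorphism of the split form over $\FF_q$. It is a homomorphism of algebraic groups over $\FF$ with the following properties:
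\begin{equation}\label{eq:F}
F\circ\varphi=\varphi,\qquad F|_{T[N]}=\mathrm{id},\qquad F^*=q^j\ \text{ on } H^{2j}(BK)\text{ and } H^{2j}(BT).
\end{equation}

\section{Bundles on twisted curves and the Frobenius}\label{sec:frob}

Extension of the structure group along $F$ is an operation on $K$-bundles which leaves the base unchanged. We denote it again by $F$. We say that a $K$-bundle on a twisted curve has \emph{degree zero} if, for every character of $K$, the associated line bundle has degree zero on every irreducible component.

\subsection{A single curve}
Let $\cC$ be a connected twisted curve whose stabilizers have orders dividing $N$. At each stacky point, prescribe a conjugacy class of homomorphisms from the stabilizer to $K$. Let $B$ be the stack of $K$-bundles of degree zero on $\cC$ with these local monodromies. By (\ref{eq:F}), $F$ maps $B$ to itself.

\begin{proposition}\label{prop:fiber}
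The stack $B$ is empty or connected. For $j>0$, the space $H^j(B)$ is finite dimensional and is annihilated by $\prod_{i=1}^j(F^*-q^i)^{j+1}$.
\end{proposition}

\begin{proof}
We use two facts about a smooth projective curve $C$ over $\FF$. The components of $\Bun_K(C)$ are indexed by $\pi_1(K)$ \cite{Ho}. The cohomology of each component is generated by the K\"unneth components of the characteristic classes of the universal bundle \cite{HS}. The proof has three steps.

\medskip\noindent{\bf Step 1.}
Assume that $\cC$ is smooth, with coarse curve $C$. Let $x$ be a stacky point of order $r$, with local coordinate $z$ and monodromy $t=\xi(\zeta)$. Here $\xi$ is a cocharacter of $T$ and $\zeta$ is a primitive $r$-th root of unity. The restriction of a bundle to $x$ is a $K_t$-torsor.

Let $\widetilde B\to B$ be the flag bundle which parametrizes, at every stacky point, a reduction of this torsor to a Borel subgroup of $K_t$ containing $T$. The action of $F$ lifts to $\widetilde B$, and $H^\bullet(B)\to H^\bullet(\widetilde B)$ is injective. Each stacky point gives a $T$-torsor on $\widetilde B$.

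On the formal neighborhood of $x$, the automorphism group of a bundle with monodromy $t$ is
\[
\{h\in K(\FF[[z]]):h(\zeta z)=t\,h(z)\,t^{-1}\}.
\]
The map $h\mapsto z^{-\xi}hz^{\xi}$ identifies it with a parahoric subgroup of $K(\FF((z^r)))$ with reductive quotient $K_t$; see \cite{BS,PR}. The stabilizer of the Borel reduction is an Iwahori subgroup. It is conjugate to the standard one by an element normalizing $T$.

Consequently $\widetilde B$ is an open and closed substack of the stack of $K$-bundles on $C$ with Borel reductions at the points $x$. The universal bundle $P$ on $\cC\times\widetilde B$ agrees with the universal bundle $\overline P$ on $C\times\widetilde B$ away from these points. The two sets of $T$-torsors agree up to the Weyl group.

For each character of $K$, the degrees of $P$ and $\overline P$ differ by a constant. Since $\pi_1(K)$ is dual to the character group, the degree zero condition selects at most one component of $\Bun_K(C)$. So $B$ is empty or connected. Moreover, $H^\bullet(\widetilde B)$ is generated by the Chern classes of the $T$-torsors and the K\"unneth components of the characteristic classes of $\overline P$.

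\medskip\noindent{\bf Step 2.}
We show that $\overline P$ can be replaced by $P$ in this list of generators. The space $H^{2i}(BK)$ is spanned by the classes $\ch_i(V)$ of representations $V$. The vector bundles $P(V)$ and $\overline P(V)$ on $\cC\times\widetilde B$ agree away from the stacky points. Near $x$ they are given by two $\mu_r$-equivariant lattices in $V((z))$, both stable under the Iwahori subgroup.

The quotient of either lattice by their intersection has a finite invariant filtration whose graded pieces are one dimensional and killed by $z$. To obtain it, filter by powers of $z$ and apply the Lie--Kolchin theorem. The Iwahori subgroup acts on each piece through a character of $T$. Therefore $\ch P(V)-\ch\overline P(V)$ is the class of a point of $C$ times a series in the Chern classes of the $T$-torsors. This proves the claim.

By (\ref{eq:F}), $F^*$ multiplies the first Chern classes of the $T$-torsors by $q$, and every K\"unneth component of $\ch_iP(V)$ by $q^i$. Such a component has degree $2i-2$, $2i-1$ or $2i$, and if this degree is positive it is at least $i$. Hence, for $j>0$, $F^*$ is diagonalizable on $H^j(B)$ with eigenvalues among $q,\dots,q^j$.

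\medskip\noindent{\bf Step 3.}
For a nodal curve, restriction to the components of the normalization gives an $F$-equivariant morphism $B\to\prod_vB_v$. Each $B_v$ is of the kind just considered. The morphism is a base change of the product, over the nodes $e$, of the diagonals $BK_{t_e}\to BK_{t_e}\times BK_{t_e}$, where $t_e\in T[N]$ is the monodromy at $e$.

It is thus a fibration with connected fiber $\prod_eK_{t_e}$, and its higher direct images are constant. The cohomology of the fiber is an exterior algebra on classes of odd degrees $2i-1$, on which $F^*$ acts by $q^i$. The proposition follows from the Leray spectral sequence.
\end{proof}

\subsection{Families of curves}\label{subsec:families}
For each member of $\fG$ or $\fG'$, put $\overline G=\varphi(G)$. Let $\fM\subset\fM^{tw}$ be the union of the images of the \'etale maps $\cK(B\overline G)\to\fM^{tw}$. It is a smooth Deligne--Mumford stack of finite type and dimension $d$, in general not separated. The map $\tau:\fM\to\Mbar$ is flat and quasi-finite.

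Fix conjugacy classes $\kappa_1,\dots,\kappa_n$. Let $\fB$ be the stack of pairs $(\cC,P)$ such that $\cC$ is in $\fM$ and $P$ is a $K$-bundle of degree zero, the map $\cC\to BK$ is representable, and the monodromy at the $i$-th marking is $\kappa_i$. These conditions are open, and deformations of $P$ are unobstructed. So $\rho:\fB\to\fM$ is smooth. Put $\pi=\tau\rho$.

The endomorphism $F$ acts on $\fB$ over $\fM$. We define
\[
H_j(\fB)=\varinjlim_U H^j(U)^*,
\]
where $U$ runs over the quasi-compact open substacks.

By representability, a labeling of a stable curve $C$ determines the twisted curve over $C$. By Proposition \ref{prop:fiber}, each connected component of the fiber of $\pi$ over $C$ is therefore determined by its labeling $\gamma$.

Let $f:M\to\fB$ be a morphism from a smooth proper Deligne--Mumford stack which is flat and quasi-finite over $\Mbar$. Let $w$ be a locally constant function on $M$. The \emph{local degree} of $(M,f,w)$ at $(C,\gamma)$ is $\sum_yw(y)\deg_y$, summed over the points $y$ above $C$ such that $f(y)$ has labeling $\gamma$.

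\begin{proposition}\label{prop:rigid}
Suppose that $F\circ f\simeq f$ and that all local degrees of $(M,f,w)$ vanish. Then $f_*(w\cap[M])=0$ in $H_{2d}(\fB)$.
\end{proposition}

\begin{proof}
We use the six operations on stacks \cite{LO}. For a quasi-compact open substack $U\subset\fB$, put $\cA_U=(\pi|_U)_!(\pi|_U)^!\Lambda$. This complex on $\Mbar$ is covariant for morphisms over $\Mbar$. Since $\Mbar$ is smooth and proper of dimension $d$,
\[
H_{2d}(U)=H^0(\Mbar,\cA_U).
\]
Since $\fM$ is also smooth of dimension $d$, we have $\tau^!\Lambda=\Lambda$. Hence $\cA_U=\tau_!(\rho|_U)_!(\rho|_U)^!\Lambda$. The functor $\tau_!$ is exact, and $\rho$ is smooth. By base change, $\cA_U$ lies in degrees $\le0$, and the stalk of $\cH^{-j}(\cA_U)$ at $C$ is
\begin{equation}\label{eq:stalk}
\bigoplus_{\cC\mapsto C}H_j\big(U\cap\rho^{-1}(\cC)\big)_{\Aut(\cC/C)} .
\end{equation}
This description is compatible with $F$, because $F$ is a morphism of smooth stacks over $\fM$.

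Consider the edge homomorphism of the hypercohomology spectral sequence,
\[
\epsilon:H_{2d}(\fB)\longrightarrow\varinjlim_UH^0(\Mbar,\cH^0(\cA_U)).
\]
Its kernel has a filtration whose graded pieces are subquotients of $\varinjlim_UH^j(\Mbar,\cH^{-j}(\cA_U))$ for $1\le j\le2d$.

Put $S(x)=\prod_{i=1}^{2d}(x-q^i)^{2d+1}$. By Proposition \ref{prop:fiber}, $S(F_*)$ kills the direct limit of the stalks (\ref{eq:stalk}) for $1\le j\le 2d$. An increasing sequence of constructible subsheaves of a constructible sheaf is stationary. So for each $U$ the map
\[
S(F_*):\cH^{-j}(\cA_U)\to\cH^{-j}(\cA_{U'})
\]
is zero once $U'$ is large enough. It follows that $S(F_*)^{2d}$ kills $\ker\epsilon$. Since $S(1)\neq0$, the map $\epsilon$ is injective on $F$-invariant classes.

The class $\sigma=f_*(w\cap[M])$ is $F$-invariant, so it remains to show that $\epsilon(\sigma)=0$. By the same stationarity, this can be checked on the direct limits of the stalks. At $C$, the limit of (\ref{eq:stalk}) for $j=0$ has one line for each component of the fiber.

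The trace map $\cA_U\to\Lambda$ identifies each of these lines with $\Lambda$. Indeed, on such a line it is the degree map on $H_0$ times a local degree of $\tau$, which is a positive rational number. The trace is compatible with $f_*$, and on $M$ it is given by the numbers $\deg_y$. So the coordinates of the stalk of $\epsilon(\sigma)$ are the local degrees of $(M,f,w)$, and these vanish.
\end{proof}

\subsection{The cycle of a twisted groupoid}
Let $u_i\in Z(\fG)_{\kappa_i}$. For a member of $\fG$, restrict $\cK(BG)$ to the components with monodromies in $\varphi^{-1}(\kappa_1),\dots,\varphi^{-1}(\kappa_n)$, and do the same for $\overline G$. Extension of the structure group gives morphisms
\[
f_G:\cK(BG)\longrightarrow\cK(B\overline G)\xrightarrow{\ f_{\overline G}\ }\fB .
\]
The resulting bundles have degree zero because their associated line bundles are torsion. Define
\[
\sigma(\fG,u)=\sum_{(G,c,\varphi,\lambda)\in\fG}\lambda^{1-g}\,f_{G*}\big(\hol(u)\cap[\cK(BG)]\big)\in H_{2d}(\fB).
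\]

\begin{theorem}\label{thm:cycle}
If $\Phi$ is an equivalence from $\fG$ to $\fG'$, then $\sigma(\fG,u)=\sigma(\fG',\Phi u)$.
\end{theorem}

\begin{proof}
Since $F\circ\varphi=\varphi$, we have $F\circ f_G\simeq f_G$. The local degrees of the two cycles are the numbers (\ref{eq:localdeg}), which agree by Lemma \ref{lem:degrees}. Apply Proposition \ref{prop:rigid} to the difference.
\end{proof}

\section{Gromov--Witten theory of finite quotients}\label{sec:gw}

\subsection{A universal class}
We now construct a class on $\fB$ which counts sections of $X$-bundles. We use Borel--Moore homology of stacks with coefficients in $\Lambda$, together with its virtual classes, its Gysin maps, and its pushforwards along proper morphisms of Deligne--Mumford type. These operations and their compatibilities are established in \cite{Kh}. Fix $\beta$, classes $\alpha_i\in H_{\kappa_i}$, and integers $a_i\ge0$.

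\begin{proposition}\label{prop:universal}
Let $U\subset\fB$ be a quasi-compact open substack containing the images of all the maps $f_G$. There is a class $\Theta\in H^\bullet(U)$ such that
\begin{equation}\label{eq:universal}
\int_{\Mbar}\Omega^{\fG}_{g,n,\beta}(a,\alpha,u)\cup\eta=\big\langle\sigma(\fG,u),\Theta\cup\pi^*\eta\big\rangle
\end{equation}
for all $u$ and all $\eta\in H^\bullet(\Mbar)$. The same class $\Theta$ satisfies this identity for $\fG'$.
\end{proposition}

\begin{proof}
We define $\Theta$, identify its restriction to the moduli of $\overline G$-covers, and then pass from $\overline G$ to $G$.

\medskip\noindent{\bf Step 1.}
Let $\fD$ be the stack of representable morphisms $\cC'\to\cC$ of pointed twisted curves, with $\cC$ in $\fM$, which induce the stabilization of the coarse curve. By Sec.\ \ref{subsec:covers} (2),
\begin{equation}\label{eq:D}
\fD\times_{\fM}\cK(B\overline G)=\fM(B\overline G).
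\end{equation}
The stacks $\cK(B\overline G)$ form an \'etale cover of $\fM$, so $\fD$ is smooth of dimension $d$. Therefore $\fD\times_\fM U$ is smooth, of the same dimension as $U$.

Let $\fK$ parametrize a point $(\cC'\to\cC,P)$ of $\fD\times_\fM U$ together with a morphism $s:\cC'\to P\times_KX$ over $\cC$. We require that $s$ be stable and that the bundles $s^*(P\times_KL_j)$ have the degrees prescribed by $\beta$.

Then $\fK$ is a substack of the stack of twisted stable maps to the family $P\times_KX$ over $U$. It is cut out by two closed conditions: the markings lie over the markings of $\cC$, and the induced map of coarse curves is the stabilization. The second condition is closed because $\Mbar$ is separated. The degree is bounded because $L_1$ is ample on $X$. By \cite[Theorem 1.4.1]{AV}, the morphism $b:\fK\to U$ is proper and of Deligne--Mumford type.

The derived pushforward of $s^*(P\times_KT_X)$ along the universal curve $\cC'$ defines a perfect obstruction theory for $\fK$ relative to $\fD\times_\fM U$. This gives a virtual class $[\fK]^{\vir}$.

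Choose $t_i\in\kappa_i$. Evaluation at the $i$-th marking is a morphism
\[
\ev_i:\fK\to\big[X^{t_i}/(K_{t_i}/\langle t_i\rangle)\big].
\]
The group here is connected and $X^{t_i}$ is smooth and projective. So the Leray spectral sequence for equivariant cohomology degenerates, by purity, and $\alpha_i$ has an equivariant lift $\widetilde\alpha_i$. Using Poincar\'e duality on the smooth stack $U$, define
\[
\Theta=b_*\Big(\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\widetilde\alpha_i\cap[\fK]^{\vir}\Big)\in H^\bullet(U).
\]

\medskip\noindent{\bf Step 2.}
By (\ref{eq:D}), the base change of $\fK$ along $f_{\overline G}$ is the part of $\cK([X/\overline G],\beta)$ with the given monodromies. The obstruction theory pulls back to the usual one relative to $\fM(B\overline G)$. This stack is \'etale over $\fM^{tw}$, so the resulting virtual class is that of \cite{AGV}.

The base change of the smooth stack $\fD\times_\fM U$ is smooth of the expected dimension. Hence
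\[
f_{\overline G}^![\fK]^{\vir}=[\cK([X/\overline G],\beta)]^{\vir}.
\]
The restriction of $\widetilde\alpha_i$ to the quotient of $X^{t_i}$ by a finite subgroup is $\alpha_i$, whichever lift was chosen. Since Gysin maps commute with proper pushforward, $f_{\overline G}^*\Theta$ is the pushforward to $\cK(B\overline G)$ of
\[
\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\alpha_i\cap[\cK([X/\overline G],\beta)]^{\vir}.
\]

\medskip\noindent{\bf Step 3.}
An equivariant map from a $G$-cover to $X$ factors through the associated $\overline G$-cover. Thus
\[
\cK([X/G],\beta)=\cK([X/\overline G],\beta)\times_{\fM(B\overline G)}\fM(BG).
\]
The obstruction theories agree, since both are the invariant cohomology of the pullback of $T_X$ to the cover. By Sec.\ \ref{subsec:covers} (3), the virtual class on the left is the flat pullback of $[\cK([X/\overline G],\beta)]^{\vir}$.

Multiply it by $\hol(u)$ and push forward. The result is $w\cdot[\cK([X/\overline G],\beta)]^{\vir}$, where $w$ is the degree of $\fM(BG)\to\fM(B\overline G)$ weighted by $\hol(u)$. The function $w$ is locally constant. It is pulled back from $\cK(B\overline G)$, because smooth curves are dense in $\fM(B\overline G)$.

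By Step 2, the contribution of $G$ to the left side of (\ref{eq:universal}) is $\lambda^{1-g}$ times
\[
\int_{\cK(B\overline G)}w\cdot f_{\overline G}^*(\Theta\cup\pi^*\eta)=\int_{\cK(BG)}\hol(u)\cdot f_G^*(\Theta\cup\pi^*\eta).
\]
Summing over the members of $\fG$, or of $\fG'$, completes the proof.
\end{proof}

\subsection{The comparison}

\begin{theorem}\label{thm:main}
Let $\Phi$ be an equivalence between twisted groupoids $\fG$ and $\fG'$ over $K$, and let $X$ be a smooth complex projective $K$-variety. For $2g-2+n>0$ and all $\beta$, $a$, $\alpha$ and $u$,
\[
\Omega^{\fG}_{g,n,\beta}(a,\alpha,u)=\Omega^{\fG'}_{g,n,\beta}(a,\alpha,\Phi u)\quad\text{in }H^\bullet(\Mbar_{g,n},\CC).
\]
Consequently $\mathrm{id}\otimes\Phi$ identifies the twisted orbifold cohomology rings, the quantum cohomology rings, and the total descendant potentials of $[X/\fG]$ and $[X/\fG']$.
\end{theorem}

\begin{proof}
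By Sec.\ \ref{subsec:reduction} we may work over $\FF$. By Theorem \ref{thm:cycle}, the cycles $\sigma(\fG,u)$ and $\sigma(\fG',\Phi u)$ are homologous in some quasi-compact open substack $U$. Apply Proposition \ref{prop:universal} to this $U$. The two Gromov--Witten classes then have the same pairing with every class on $\Mbar_{g,n}$, so they are equal.

The pairings and products are given by genus zero invariants with at least three markings. The invariants with $2g-2+n\le0$ and $\beta\ne0$ are determined by the others, through the divisor equation for the class $c_1(L_1)\otimes1$.
\end{proof}

\begin{remark}
The hypothesis on the derived group cannot be dropped. Let $G=(\ZZ/2)^2\subset PGL_2$ act on $\PP^1$, and let $c$ be nondegenerate. Each involution has two fixed points, which are exchanged by the other involutions, and so contributes one class to the twisted orbifold cohomology. The total dimension is $5$, although $\CC^cG$ is Morita equivalent to $\CC$ and $\dim H^\bullet(\PP^1)=2$.
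\end{remark}

\section{Results on discrete torsion}\label{sec:untwist}

We return to the complex numbers. Let $X$ be a smooth projective $K$-variety. For a finite group $G$ mapping to $K$, write $\Omega_g(G,c)$ for the collection of genus $g$ classes of $[X/G]$ twisted by $c$, with weight $\lambda=1$. We omit $c$ when it is trivial.

\subsection{Removing the twist}

\begin{theorem}\label{thm:untwist}
The following identities hold, under the identifications of state spaces given in the proof.
\begin{enumerate}
\item If $c$ is a nondegenerate cocycle on $G$, then
\[
\Omega_g(G,c)=|G|^{g-1}\,\Omega_g(\{1\}).
\]
\item Let $A$ be abelian, let $c$ be any cocycle, and let $A_0$ be the radical of $c(h,h')/c(h',h)$. Then
\[
\Omega_g(A,c)=[A:A_0]^{g-1}\,\Omega_g(A_0).
\]
\item Let $V$ be a symplectic vector space over a finite field of odd order, $\vartheta$ a nontrivial additive character of the field, and $Q\subset Sp(V)$ a subgroup. Put $c((v,h),(v',h'))=\vartheta(\langle v,hv'\rangle)$. For any homomorphism $V\rtimes Q\to K$,
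\[
\Omega_g(V\rtimes Q,c)=|V|^{g-1}\,\Omega_g(Q).
\]
\item Let $1\to D\to H\to A\to1$ be a central extension with $A$ abelian, and let $H$ map to $K$ through $A$. For a character $\vartheta$ of $D$, let $A_\vartheta\subset A$ be the radical of the pairing $\vartheta([h,h'])$. Then
\[
\Omega_g(H)=\bigoplus_{\vartheta}\big(|D|^2[A:A_\vartheta]\big)^{g-1}\,\Omega_g(A_\vartheta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we exhibit an equivalence and apply Theorem \ref{thm:main}.

(1) The center of $\CC^cG$ is $\CC e_1$, and $\tr(e_1)=1/|G|$. This is the graded center of the trivial group with weight $\lambda=1/|G|$.

(2) The center of $\CC^cA$ is spanned by the $e_h$ with $h\in A_0$. The restriction of $c$ to $A_0$ is symmetric, hence a coboundary. Rescaling these $e_h$ gives an equivalence with the untwisted group $A_0$, with weight $1/[A:A_0]$.

(3) The algebra $\CC^cV$ is a matrix algebra. The Weil representation \cite{Ge} is a homomorphism $W:Q\to(\CC^cV)^\times$ such that conjugation by $W(h)$ agrees on $\CC^cV$ with conjugation by $e_h$. The map $h\mapsto W(h)^{-1}e_h$ identifies $\CC Q$ with the centralizer of $\CC^cV$ in $\CC^c(V\rtimes Q)$. It therefore identifies the centers.

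The element $W(h)^{-1}$ commutes with $e_v$ for every $v\in V^h$. So it is supported on $(V^h)^\perp=(1-h)V$, and $W(h)^{-1}e_h$ is supported on conjugates of $h$. Thus the isomorphism respects the conjugacy classes of $K$. It respects traces if $Q$ is given the weight $1/|V|$.

(4) The primitive idempotents of $\CC D$ decompose $\CC H$ into twisted group algebras of $A$, compatibly with the gradings by $A$. The commutator pairing of the summand indexed by $\vartheta$ is $\vartheta([h,h'])$. Each idempotent has trace $1/(|D||H|)=1/(|D|^2|A|)$, so each summand has weight $1/|D|^2$. Now use the equivalence constructed in (2).
\end{proof}

In (3) the normal subgroup $V$ may act effectively on $X$, and yet it disappears from the answer. In (4) the theory of a gerbe decomposes into theories of orbifolds which carry no twist at all.

\subsection{Groups with the same character table}
A \emph{Brauer pair} consists of two non-isomorphic finite groups whose character tables are isomorphic compatibly with the power maps. The first examples are due to Dade \cite{Da}.

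\begin{corollary}\label{cor:brauer}
Let $(G,G')$ be a Brauer pair, and let $G\to GL_r$ and $G'\to GL_r$ be representations with corresponding characters. For every smooth projective $GL_r$-variety $X$, the orbifolds $[X/G]$ and $[X/G']$ have isomorphic Gromov--Witten theories.
\end{corollary}

\begin{proof}
The character table determines the order of the group and the multiplication of class sums. So the bijection of classes gives an isomorphism of Frobenius algebras. The eigenvalues of an element $h$ in a representation are determined by the values of the character on the powers of $h$. Corresponding classes therefore map to the same conjugacy class of $GL_r$, and Theorem \ref{thm:main} applies.
\end{proof}

If $X$ is simply connected, the two orbifolds have fundamental groups $G$ and $G'$. In particular they are not deformation equivalent.

\section{Degree zero invariants of the Vafa--Witten orbifolds}\label{sec:vw}

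The group $G_m$ does not act on $E^3$ through a connected group. It does so on the tangent spaces at its fixed points, and in degree zero this is enough. Throughout this section $g\ge2$ and $n=0$.

\subsection{The local model}
Let $m\ge2$ be arbitrary. Let $G_m\subset\mu_m^3$ be the subgroup of triples with product $1$, and let $c$ be a nondegenerate cocycle. The three coordinate characters give line bundles $\mathcal L_1,\mathcal L_2,\mathcal L_3$ on the universal curve over $\cK(BG_m)$.

Let $\cK^\circ$ be the union of the components on which all three characters are nontrivial on the monodromy group. There $\bigoplus_iH^1(\mathcal L_i)$ is a vector bundle of rank $3g-3$. Put
\[
I_g=\int_{\cK^\circ}\hol\cdot e\Big(\bigoplus_{i=1}^3H^1(\mathcal L_i)\Big).
\]

\begin{proposition}\label{prop:local}
We have $I_g=-(m^{2g-2}-m^{-2})A_g$.
\end{proposition}

\begin{proof}
Give $\mathcal L_i$ the equivariant weight $w_i$, and consider
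\[
J=\int_{\cK(BG_m)}\hol\cdot e\Big(-\bigoplus_{i=1}^3R\Gamma(\mathcal L_i)\Big).
\]
Let $J_0$ be the same integral for the trivial group. Put
\[
s_1=\frac{w_2+w_3}{w_1},\qquad s_2=\frac{w_3+w_1}{w_2},\qquad s_3=\frac{w_1+w_2}{w_3}.
\]
The degree zero invariant of a threefold is $\frac12A_g\int(c_3-c_1c_2)$ \cite{GP,FP}. The equivariant form of this formula for $\CC^3$ is
\[
J_0=-\tfrac12(s_1+s_2+s_3+2)A_g .
\]
Take $K=(\CC^*)^3$. The integrand of $J$, apart from $\hol$, is a characteristic class of a perfect complex on $\fB$, and the integral is unchanged by specialization. Theorem \ref{thm:cycle}, applied to the equivalence in Theorem \ref{thm:untwist} (1), gives $J=m^{2g-2}J_0$.

We now split $J$ according to the monodromy group. Trivial covers contribute $m^{-2}J_0$, and $\cK^\circ$ contributes $I_g$. On each remaining component exactly one of the three characters is trivial.

Suppose it is the third, so that $\mathcal L_2=\mathcal L_1^{-1}$. Apart from $\hol$, the integrand is then
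\[
w_3^{-1}\,e(H^1(\mathcal O))\,e(H^1(\mathcal L_1))\,e(H^1(\mathcal L_1^{-1})),
\]
with ranks $g$, $g-1$ and $g-1$. The integral is a linear form in the $w_i$ divided by $w_3$.

When $w_2=-w_1$, Mumford's relation for covers \cite{BGP} turns the product of the last two Euler classes into $\pm w_1^{2g-2}$. The integral then vanishes, since $g<3g-3$. So these components contribute a constant multiple of $s_3$. The other two cases are the same, and we obtain
\[
-\tfrac12(m^{2g-2}-m^{-2})(s_1+s_2+s_3+2)A_g=I_g+b_1s_1+b_2s_2+b_3s_3
\]
for some constants $b_i$. The functions $1,s_1,s_2,s_3$ are linearly independent, and the proposition follows.
\end{proof}

\subsection{The compact orbifolds}

\begin{theorem}\label{thm:vw}
Let $m=2$ or $3$ and $g\geq 2$. The $c$-twisted genus $g$, degree zero invariant of $[E^3/G_m]$ is
\[
-\nu(m^{2g-2}-m^{-2})A_g=\frac{\chi}{2}A_g+\nu\sum_{k=1}^{m-1}N_g(e^{2\pi ik/m}),
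\]
where $(\chi,\nu)=(-96,64)$ for $m=2$ and $(\chi,\nu)=(-48,27)$ for $m=3$.
\end{theorem}

\begin{proof}
Over a component of $\cK(BG_m)$ with monodromy group $\Gamma$, the stack of degree zero maps is a bundle with fiber $(E^3)^\Gamma$. The tangent bundle of $E^3$ is the product of $E^3$ with the standard representation of $G_m$. So the obstruction bundle is pulled back from $\cK(BG_m)$.

Its rank is $3g-3+\dim(E^3)^\Gamma$, so its Euler class vanishes unless $(E^3)^\Gamma$ is finite. This happens exactly over $\cK^\circ$. There $\Gamma$ maps onto each factor $\mu_m$, because $m$ is prime. Hence $(E^3)^\Gamma=(E^{\mu_m})^3$, which consists of $\nu=4^3$ or $3^3$ points, all fixed by $G_m$. The invariant is therefore $\nu I_g$, and Proposition \ref{prop:local} gives the first expression.

For the second expression, we use the formula
\[
A_g=\frac{|B_{2g}|\,B_{2g-2}}{2g\,(2g-2)\,(2g-2)!}
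\]
of \cite{FP} and the distribution relation
\[
\sum_{k=1}^{m-1}\operatorname{Li}_{3-2g}(e^{2\pi ik/m})=-(m^{2g-2}-1)\frac{B_{2g-2}}{2g-2}.
\]
Together they give $\sum_kN_g(e^{2\pi ik/m})=-(m^{2g-2}-1)A_g$. It remains to note that $\chi/2=-\nu(1-m^{-2})$ in both cases.
\end{proof}

\end{document}
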